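\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\dih}{\operatorname{Dih}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{hypA}{Hypothesis A}
\newtheorem{hyp}[lemma]{Hypothesis}

\title{A Short Proof of a 3-Local Recognition of $\alt(9)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Astill proved that $\alt(9)$ can be recognized from the normalizer of an elementary abelian subgroup of order $27$. We give a short proof of this theorem under a slightly weaker hypothesis. It uses no block theory and no machine computation, and it identifies $\alt(9)$ by generators and relations.
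\end{abstract}

\section*{Introduction}

Three elements of order three with product $1$ generate a group with an abelian normal subgroup of index at most three. Feit and Thompson \cite{FT} used this fact to describe the groups with a self-centralizing subgroup of order three, and Higman \cite{Higman} used it to recognize small simple groups from their $3$-centralizers. Astill's thesis \cite{Astill} continues this work. Its Theorem~A recognizes $\alt(9)$, and is applied there to find a subgroup $3\times\alt(9)$ of the Harada--Norton group. (The later account \cite{AstillHN} of that application uses a theorem of Prince on $\sym(9)$ instead.) We reprove Theorem~A in the following form. Theorems B and C of the thesis, which concern other groups, are not treated here.

\begin{thmA}
Suppose that $J$ is an elementary abelian subgroup of order $27$ in a finite group $G$, and that $H=N_G(J)$ is isomorphic to the normalizer in $\alt(9)$ of an elementary abelian subgroup of order $27$. Assume that $O_{3'}(C_G(x))=1$ for all $x\in J^\#$. Then $G=H$ or $G\cong\alt(9)$.
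\end{thmA}

In \cite{Astill} the condition on $O_{3'}(C_G(x))$ is imposed on every element of order three in $H$. The proof given there, which is the only one we know of, quotes theorems of Smith--Tyrer \cite{ST} and Higman and then divides into three cases. The first case examines five candidates for part of the character table of $G$. The second uses Brauer's main theorems and a list of thirteen matrices, produced by hand and with computer algebra. The third ends with a $2$-local recognition theorem of Aschbacher.

Our proof has two cases, and apart from textbook results it quotes only the theorem of Feit and Thompson. In Section~2 we determine the $3$-centralizers. In Section~3 we suppose that they lie in $H$. Nine virtual characters of norm at most four then give the values on $J^\#$ of all characters of $G$, and two structure constant identities force $G=H$. We never need to know how the elements of order three in $H\setminus J$ fuse, so this one argument replaces the first two cases of \cite{Astill}. In Section~4 a $3$-centralizer is $3\times\alt(6)$. All but one of Moore's relations for $\alt(9)$ then hold for obvious reasons, and we find the last one in the centralizer of a fours group.

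Several ingredients are borrowed. The combination of Suzuki's special classes with structure constants goes back to \cite{FT,Higman}. The results of Section~2 appear in \cite{Astill}. Lemma~\ref{Cab} is a special case of the Smith--Tyrer theorem and Lemma~\ref{Cc} is essentially Higman's characterization of $\alt(6)$; we prove both by Higman's method. The idea of applying the Feit--Thompson theorem in Lemmas~\ref{CF} and~\ref{Cs} is taken from \cite{Astill}. The final count of involutions in cosets is in the manner of Bender \cite{Bender}.

All groups are finite, and permutations act on the right. Notation follows \cite{Gorenstein} and \cite{Isaacs}, except that $\mathcal{Z}(X)$ is the centre of $X$. A \emph{signed character} is a class function $\pm\chi$ with $\chi$ irreducible. Its \emph{degree} is its value at $1$, which may be negative. Signed characters are called \emph{different} if the underlying irreducible characters are different. The \emph{norm} of $\lambda$ is $(\lambda,\lambda)$.

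\section{Preliminary Results}

\subsection{Structure Constants}

For elements $x,y,z$ of a group $X$ set
\[\Sigma_X(x,y,z):=\sum_{\chi\in\Irr(X)}\frac{\chi(x)\chi(y)\chi(z)}{\chi(1)}.\]
The number of triples in $x^X\times y^X\times z^X$ with product $1$ is $|x^X||y^X||z^X|\,\Sigma_X(x,y,z)/|X|$. Replacing $\chi$ by $-\chi$ does not change its term in the sum.

\begin{lemma}\label{triangle}
Let $T$ be generated by elements $x,y,z$ of order three with $xyz=1$.
\begin{enumerate}
\item[(i)] A Sylow $3$-subgroup of $T$ contains conjugates of $x,y,z$ with product $1$.
\item[(ii)] If $\gen x,\gen y,\gen z$ are not all conjugate, then $\mathcal{Z}(T)$ contains an element of order three.
\end{enumerate}
\end{lemma}
\begin{proof}
As a quotient of the Euclidean triangle group $\mathbb{Z}^2:3$, the group $T$ has an abelian normal subgroup $B$ of index dividing three. So $O_{3'}(B)$ is a normal $3$-complement, and projecting onto a Sylow $3$-subgroup gives (i). In (ii), nine divides $|T|$. Hence $O_3(B)\neq1$, and the $3$-group $T/B$ fixes a non-trivial element of $O_3(B)$.
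\end{proof}

\begin{lemma}\label{constants}
Let $P$ be an abelian $3$-subgroup of $X$, set $N:=N_X(P)$, and assume that $P\cap P^g=1$ for $g\notin N$. Let $x,y,z\in P$ have order three, with $\gen x,\gen y,\gen z$ not all conjugate in $X$. If $P$ is a Sylow $3$-subgroup of both $C_X(x)$ and $C_X(y)$, then
\[\Sigma_X(x,y,z)=\Sigma_N(x,y,z)/|X:N|.\]
\end{lemma}
\begin{proof}
Let $(x',y',z')\in x^X\times y^X\times z^X$ have product $1$. By Lemma~\ref{triangle}, some element of order three centralizes $x'$ and $y'$. The conjugate of $P$ containing $x'$ is a normal Sylow $3$-subgroup of $C_X(x')$, so it contains this element, and the same holds for $y'$. Thus the triple lies in a single conjugate of $P$. With $n:=|X:N|$, the number of triples for $X$ is therefore $n$ times the number for $N$. Each of the three class sizes is also multiplied by $n$, and the formula follows.
\end{proof}

\subsection{Special Classes}

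Let $N\leq X$. A union $\CC$ of non-identity classes of $N$ is \emph{special} if $\CC\cap\CC^g=\emptyset$ for all $g\in X\setminus N$.

\begin{lemma}\label{special}
Let $\CC$ be special, and let $\Lambda$ be a basis for the class functions of $N$ that vanish off $\CC$.
\begin{enumerate}
\item[(i)] For $\lambda,\lambda'\in\Lambda$ we have $(\lambda^X,\lambda'^X)=(\lambda,\lambda')$, $(\lambda^X,1)=(\lambda,1)$ and $\lambda^X(1)=0$.
\item[(ii)] Let $\chi$ and $\psi$ be virtual characters of $X$ and $N$ with $(\chi,\lambda^X)=(\psi,\lambda)$ for all $\lambda\in\Lambda$. Then $\chi$ and $\psi$ agree on $\CC$. If $P$ is a subgroup with $P^\#\subseteq\CC$, then $\chi(1)\equiv\psi(1)\pmod{|P|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The induction formula shows that $\lambda^X$ agrees with $\lambda$ on $\CC$. Frobenius reciprocity now gives (i), and shows in (ii) that $\chi|_N-\psi$ vanishes on $\CC$. For the congruence, take the inner product of $\chi|_P-\psi|_P$ with $1_P$.
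\end{proof}

Taking $\psi=0$, we see that an irreducible character occurring in no $\lambda^X$ vanishes on $\CC$.

\subsection{Recognition Results}

\begin{thm}[Glauberman--Thompson {\cite[8.3.1]{Gorenstein}}]\label{GT}
Let $p$ be odd, let $S$ be a Sylow $p$-subgroup of $X$, and let $J(S)$ be generated by the abelian subgroups of $S$ of largest order. If $N_X(\mathcal{Z}(J(S)))$ has a normal $p$-complement, then so does $X$.
\end{thm}

\begin{thm}[Feit--Thompson \cite{FT}]\label{FT}
If $X$ has a self-centralizing subgroup of order three, then either $X\cong\PSL_2(7)$, or $O_{3'}(X)$ is nilpotent and $X/O_{3'}(X)$ is isomorphic to $C_3$, $\sym(3)$ or $\alt(5)$.
\end{thm}

\begin{thm}[Moore \cite{Moore}]\label{Moore}
The elements $x_i=(1,2)(i+1,i+2)$, for $1\leq i\leq7$, generate $\alt(9)$ with defining relations
\[x_1^3=1,\qquad x_i^2=(x_{i-1}x_i)^3=1\quad(i\geq2),\qquad (x_ix_j)^2=1\quad(j\geq i+2).\]
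\end{thm}

We also use standard facts on coprime action, and the list of non-abelian simple groups of order at most $720$: these are $\alt(5)$, $\PSL_2(7)$, $\alt(6)$, $\PSL_2(8)$ and $\PSL_2(11)$.

\section{The Hypothesis}

\begin{hypA}
The groups $G$, $J$ and $H$ are as in Theorem~A.
\end{hypA}

We assume Hypothesis~A from now on. Identify $H$ with the stabilizer in $\alt(9)$ of the partition $123\,|\,456\,|\,789$, and set
\begin{gather*}
a:=(123),\qquad b:=(456),\qquad c:=(789),\\
t:=(12)(45),\quad s:=(14)(25)(36)(78),\quad f:=(1425)(36),\quad w:=(147)(258)(369).
\end{gather*}
Then $J=\gen{a,b,c}$ and $|H|=648$. The elements $1,t,s,f,w$ represent the classes of a complement $\sym(4)$ to $J$. This complement acts on $J$ as the signed permutation matrices of determinant one, and each of its non-identity elements centralizes a subgroup of order exactly three. The classes of $H$ in $J^\#$ are those of $a$, $ab$ and $abc$, and they are closed under inversion. Their centralizers in $H$ have orders $108$, $54$ and $81$.

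Set $S:=J\gen w\cong 3\wr3$. Its only abelian subgroup of order $27$ is $J$. Hence $N_G(S)\leq H$, and $S$ is a Sylow $3$-subgroup of $G$. By the usual Sylow argument, elements of $J$ that are conjugate in $G$ are conjugate in $H$. Since $J$ is a Sylow $3$-subgroup of $C_H(x)$ for $x\in\{c,ab\}$, it is also one of $C_G(x)$. For these $x$ the hypothesis gives $O_{3'}(C_G(x)/\gen x)=1$. Finally we note that
\begin{equation}\label{plane}
\text{if } U<J \text{ has order nine and } C_G(U)\leq H, \text{ then } C_G(U)=J \text{ and so } N_G(U)\leq H.
\end{equation}

\begin{lemma}\label{Cabc}
$C_G(abc)=S$.
\end{lemma}
\begin{proof}
The normalizer of $J=J(S)$ in $C_G(abc)$ is $S$. By Theorem~\ref{GT}, $C_G(abc)$ has a normal $3$-complement, which is trivial by hypothesis.
\end{proof}

\begin{lemma}\label{Cab}
$C_G(ab)\leq H$.
\end{lemma}
\begin{proof}
Set $X:=C_G(ab)/\gen{ab}$, $P:=J/\gen{ab}$ and $N:=N_X(P)$. Then $N$ is the extension of $P$ by an involution inverting it. Let $P_0,\dots,P_3$ be the subgroups of order three in $P$, where $P_0$ is the image of $\gen a$. For $i\geq1$ the preimage of $P_i$ contains an $H$-conjugate of $abc$, so $N_X(P_i)=N$ by Lemma~\ref{Cabc} and \eqref{plane}. As $N$ controls fusion in $P$, the set $P\setminus P_0$ is special.

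The irreducible characters of $N$ are $1$, a linear character $\varepsilon$, and characters $\phi_i$ of degree two with kernel $P_i$. The basis $\phi_1-\phi_2$, $\phi_2-\phi_3$, $1+\varepsilon-\phi_0$ induces to
\[\chi_1-\chi_2,\qquad\chi_2-\chi_3,\qquad1+\chi-\chi_0\]
for different non-trivial signed characters $\chi,\chi_0,\dots,\chi_3$. On $P\setminus P_0$ these agree with $\varepsilon,\phi_0,\dots,\phi_3$, and the remaining non-trivial characters vanish. Set $d:=\chi(1)$ and $e:=\chi_1(1)=\chi_2(1)=\chi_3(1)$, so that $\chi_0(1)=d+1$.

Let $x\in P_1^\#$ and $y\in P_2^\#$. No product $x^{\pm1}x^{\pm1}y^{\pm1}$ is trivial, so Lemma~\ref{triangle}(i) gives
\[0=\Sigma_X(x,x,y)=1+\frac1d-\frac1{d+1}+\frac{-4+2-1}{e}=1+\frac1{d(d+1)}-\frac3e.\]
Thus $1<3/e\leq3/2$, and $e=2$. It follows that $K_i:=\ker\chi_i$ meets $P$ in $P_i$ for $i=1,2$. So $K_1\cap K_2\leq O_{3'}(X)=1$ and $K_1\leq C_X(P_2)=P$. Hence $P_1=K_1$ is normal in $X$, and $X=N$.
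\end{proof}

\begin{lemma}\label{Cc}
Either $C_G(c)\leq H$ or $C_G(c)\cong3\times\alt(6)$.
\end{lemma}
\begin{proof}
Set $X:=C_G(c)/\gen c$, $P:=J/\gen c$ and $N:=N_X(P)$, a Frobenius group of order $36$. Every subgroup of order nine between $\gen c$ and $J$ contains an $H$-conjugate of $ab$. By Lemma~\ref{Cab} and \eqref{plane}, $C_X(x)=P$ for all $x\in P^\#$. So $P^\#$ is special.

Let $x$ and $y$ represent the two classes in $P^\#$. The group $N$ has linear characters $1,\varepsilon_2,\varepsilon_3,\varepsilon_4$, and characters $\phi,\phi'$ of degree four whose values at $(x,y)$ are $(1,-2)$ and $(-2,1)$. For suitable different signed characters,
\[(\phi-\phi')^X=\chi-\chi',\qquad(1+\varepsilon_2+\varepsilon_3+\varepsilon_4-\phi)^X=1+\chi_2+\chi_3+\chi_4-\chi.\]
By Lemma~\ref{special}, $\chi_i(1)\equiv1$ and $\chi(1)=\chi'(1)\equiv4$ modulo $9$. By Lemmas~\ref{constants} and~\ref{special},
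\[\frac{9}{2|X:N|}=\Sigma_X(x,x,y)=1+\sum_{i=2}^4\frac1{\chi_i(1)}+\frac2{\chi(1)}\geq1-\frac38-\frac25=\frac9{40}.\]
Therefore $|X|\leq720$.

A minimal normal subgroup $Y$ of $X$ contains $P$, because $O_{3'}(X)=1$ and $N$ is irreducible on $P$. If $Y=P$, then $C_G(c)\leq H$. Otherwise $Y$ is simple, and from the list of small simple groups $Y\cong\alt(6)$. Then $N\leq Y$, and $X=Y$ by the Frattini argument. The extension splits over $\gen c$ by Gasch\"utz's theorem.
\end{proof}

The two alternatives of Lemma~\ref{Cc} are the subjects of the next two sections.

\section{Case 1}

\begin{hyp}\label{hyp1}
Hypothesis~A holds and $C_G(c)\leq H$.
\end{hyp}

\begin{thm}\label{thm1}
Under Hypothesis~\ref{hyp1}, $G=H$.
\end{thm}

Set $n:=|G:H|$. Now $C_G(x)\leq H$ for all $x\in J^\#$, and $H$ controls fusion in $J$, so $J\cap J^g=1$ for $g\notin H$. Hence
\[\CC:=\{h\in H\mid\gen h\cap J\neq1\}\]
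is special. It consists of all classes of $H$ other than those of $1,t,s,f,w$.

Table~\ref{table} gives the character values of $H$ that we need, numbered as in \cite{Astill}. The first five characters come from $\sym(4)$. The others are induced from linear characters of $J\gen f$, $J\gen w$ and $J\gen s$. There are fourteen in all, so $\CC$ contains nine classes.

\begin{table}[ht]
\[\begin{array}{c|rrrrr|rrr}
&1&t&s&f&w&a&ab&abc\\\hline
\psi_1&1&1&1&1&1&1&1&1\\
\psi_2&1&1&-1&-1&1&1&1&1\\
\psi_3&2&2&0&0&-1&2&2&2\\
\psi_4&3&-1&-1&1&0&3&3&3\\
\psi_5&3&-1&1&-1&0&3&3&3\\
\psi_6&6&2&0&-2&0&3&0&-3\\
\psi_7&6&2&0&2&0&3&0&-3\\
\psi_8,\ \psi_9&6&-2&0&0&0&3&0&-3\\
\psi_{10},\ \psi_{11}&8&0&0&0&-1&-4&2&-1\\
\psi_{12}&8&0&0&0&2&-4&2&-1\\
\psi_{13}&12&0&-2&0&0&0&-3&3\\
\psi_{14}&12&0&2&0&0&0&-3&3
\end{array}\]
\caption{Part of the character table of $H$.}\label{table}
\end{table}

For a character $\chi$ write $(\alpha,\beta,\gamma):=(\chi(a),\chi(ab),\chi(abc))$. Lemma~\ref{constants} applies to the triples $(a,a,ab)$, $(a,ab,ab)$, $(ab,ab,abc)$ and $(a,ab,abc)$. With Table~\ref{table} it gives
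\begin{equation}\label{sums}
\sum_{\chi\in\Irr(G)}\frac{\alpha\beta(\alpha-\beta)}{\chi(1)}=\frac{18}{n},\qquad
\sum_{\chi\in\Irr(G)}\frac{\beta\gamma(\beta-\alpha)}{\chi(1)}=0.
\end{equation}

\begin{lemma}\label{coherent}
There are different signed characters $\chi_1=1,\chi_2,\dots,\chi_{14}$ of $G$ such that $\lambda^G=\sum_i(\lambda,\psi_i)\chi_i$ for every class function $\lambda$ of $H$ vanishing off $\CC$.
\end{lemma}
\begin{proof}
Define
\[\begin{array}{lll}
\kappa:=\psi_8-\psi_9,&\omega:=\psi_4+\psi_5-\psi_8,&\rho:=\psi_2+\psi_8-\psi_{12},\\
\mu:=\psi_{10}-\psi_{11},&\theta_1:=\psi_5+\psi_{10}-\psi_{14},&\theta_2:=\psi_2+\psi_4+\psi_{10}-\psi_{13},\\
\zeta:=\psi_3+\psi_8-\psi_{10},&\xi_1:=\psi_3+\psi_4-\psi_7,&\xi_2:=\psi_2+\psi_3+\psi_5-\psi_6.
\end{array}\]
The nine functions $\kappa,\mu,\zeta,\omega,1+\rho,1+\theta_1,\theta_2,1+\xi_1,\xi_2$ are independent and vanish off $\CC$, so they form a basis as in Lemma~\ref{special}. Induce them to $G$, remove the trivial constituents, and call the results $\kappa,\dots,\xi_2$ again. The inner products are unchanged:
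\[\begin{array}{c|rrrrrrrrr}
&\kappa&\mu&\zeta&\omega&\rho&\theta_1&\theta_2&\xi_1&\xi_2\\\hline
\kappa&2&0&1&-1&1&0&0&0&0\\
\mu&&2&-1&0&0&1&1&0&0\\
\zeta&&&3&-1&1&-1&-1&1&1\\
\omega&&&&3&-1&1&1&1&1\\
\rho&&&&&3&0&1&0&1\\
\theta_1&&&&&&3&1&0&1\\
\theta_2&&&&&&&4&1&1\\
\xi_1&&&&&&&&3&1\\
\xi_2&&&&&&&&&4
\end{array}\]
All except $\rho,\theta_1,\xi_1$ have degree zero. So each of the nine is a sum of different non-trivial signed characters, as many as its norm. We say that it \emph{contains} these terms.

Write $\kappa=u-u'$ and $\mu=v-v'$. These are orthogonal and of degree zero, so $u,u',v,v'$ are different. We may replace $(u,u')$ by $(-u',-u)$, and $(v,v')$ by $(-v',-v)$, and so arrange that $\zeta=z+u-v$ for a fifth signed character $z$. The \emph{head} of a virtual character is its component in the span of $u,u',v,v',z$, and the \emph{tail} is the remainder. The first three rows of inner products leave the following possible heads:
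\[\begin{array}{l|llll}
\rho,\ -\omega&u,&z-u',&-u'-v-v'\\
\theta_1,\ \theta_2&v,&-v'-z,&-v'-u-u',&v\pm(u+u'-z)\\
\xi_1,\ \xi_2&z,&u+u',&-v-v'.
\end{array}\]

\emph{Step 1: $\rho$ and $-\omega$ have head $u$.}
If $\rho=-u'-v-v'$, then $(\rho,\theta_1)\neq0$. If $\omega=u'+v+v'$, then $\xi_2$ has head $u+u'$ and $\rho$ has head $z-u'$, so that $(\rho,\xi_2)\leq0$. Thus the third head does not occur. Set $\sigma:=\rho+\omega$. It has norm four, and
\[(\sigma,\theta_1)=(\sigma,\xi_1)=1,\qquad(\sigma,\theta_2)=(\sigma,\xi_2)=2.\]
In particular $\sigma$ is not twice a signed character, so $\rho$ and $-\omega$ do not both have head $z-u'$. If exactly one does, then $\sigma=\pm(u+u'-z)+k$ with tail $k$.

With the plus sign, the products with $\sigma$ show that $\xi_2$ has head $u+u'$ and is orthogonal to $k$, and that $\xi_1$ is $u+u'-k$ or $-v-v'+k$. Then $(\xi_1,\xi_2)$ is $2$ or $0$, a contradiction. With the minus sign, they show that $\theta_2=-v'-u-u'+x$ with $x\neq\pm k$, and that $\theta_1$ and $\xi_2$ have heads $v$ and $z$ and both contain $k$. As both have product $1$ with $\theta_2$, both contain $x$. Then $(\theta_1,\xi_2)=2$, again a contradiction. Therefore
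\[\omega=g+h-u,\qquad\rho=u+p+q,\qquad\sigma=g+h+p+q,\]
where $g,h,p,q$ are four further different signed characters.

\emph{Step 2: each $\theta_i$ has head $v$, and each $\xi_i$ has head $z$.}
Since $(\sigma,\theta_i)=i$, the tail of $\theta_i$ has at least $i$ terms, so its head is $v$ or $-v'-z$. If $\xi_i$ has head $u+u'$, then $(\xi_i,\omega)=1$ forces $\xi_i=u+u'+g+h$. So $i=2$, and $\xi_2=\omega+2u+u'$ has degree $3u(1)\neq0$, which is false. Hence none of $\theta_1,\theta_2,\xi_1,\xi_2$ involves $u$. By the products with $\omega$ and $\rho$, each of them contains one of $g,h$ and is orthogonal to the other. In the same way $\theta_2$ and $\xi_2$ each contain one of $p,q$, while $\theta_1$ and $\xi_1$ are orthogonal to both.

Suppose that $\theta_1$ or $\xi_2$ has a head with two terms. The product of their tails is then $0$ or $1$, so the product of their heads is non-negative. This forces both heads to have two terms. Up to naming, $\theta_1=-v'-z+h$ and $\xi_2=-v-v'+g+p$. Now $(\xi_1,\xi_2)=1$ shows that $\xi_1$ has head $z$ and contains $g$. Then $(\xi_1,\theta_1)=-1$, a contradiction. The same argument with the roles of $\theta$ and $\xi$ exchanged deals with $\xi_1$ and $\theta_2$.

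\emph{Step 3: the tails.}
Write $\theta_1=v+h+x$. If $\xi_1$ contains $h$, then $\xi_1=z+h-x$, and $\theta_1+\xi_1=v+z+2h$ has odd product with $\theta_2$. That product is $2$, so $\xi_1=z+g+y$ with $y\neq\pm x$. If $\theta_2$ contained $h$, it would also have to contain $-x$ and $y$, which is too many terms. So $\theta_2$ contains $g$ and is orthogonal to $x$ and $y$. Similarly $\xi_2$ contains $h$ and is orthogonal to $x$ and $y$. Write $\theta_2=v+g+p+m$. Since $(\theta_2,\xi_2)=1$, either
\[\xi_2=z+h+p+m'\quad\text{with }m'\neq\pm m,\qquad\text{or}\qquad\xi_2=z+h+q+m.\]
In the first case the lemma holds with
\[(\chi_1,\dots,\chi_{14})=(1,\,p,\,z,\,g,\,h,\,-m',\,-y,\,u,\,u',\,v,\,v',\,-q,\,-m,\,-x).\]

In the second case, Lemma~\ref{special}(ii) shows that $p$, $q$ and $m$ agree on $\CC$ with $\psi_2+\psi_6$, $\psi_2+\psi_{13}$ and $-\psi_6-\psi_{13}$. The other signed characters correspond to characters of $H$ as in the first case. So the non-zero terms of the first sum in \eqref{sums} are the following.
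\[\begin{array}{c|ccccc}
&v&v'&p&q&m\\\hline
(\alpha,\beta)&(-4,2)&(-4,2)&(4,1)&(1,-2)&(-3,3)\\
\alpha\beta(\alpha-\beta)/3&16&16&4&-2&18\\
\text{degree modulo }27&8&8&7&13&-18
\end{array}\]
Dividing that sum by three and reducing modulo three gives $6/n\equiv2+2+1+1-1\equiv2$. This is impossible, because $n$ is prime to three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $n>1$. As $H$ is self-normalizing, $n\geq3$. By Lemmas~\ref{special} and~\ref{coherent}, $\chi_i$ agrees with $\psi_i$ on $J^\#$, and all other irreducible characters of $G$ vanish there. Set
\[d:=\chi_{10}(1)=\chi_{11}(1),\qquad e:=\chi_{12}(1),\qquad k:=\chi_{13}(1),\qquad l:=\chi_{14}(1).\]
Then $d\equiv e\equiv8$ and $k\equiv l\equiv12$ modulo $27$. Since $\psi_{10}+\psi_{11}+\psi_{12}-\psi_{13}-\psi_{14}$ vanishes off $\CC$, we have $D:=2d+e=k+l$. Only these five characters contribute to the sums \eqref{sums}, which become
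\[\frac2d+\frac1e=\frac3{8n},\qquad\frac1k+\frac1l=\frac1{6n}.\]
Moreover $2d^2+e^2+k^2+l^2<|G|=648n$.

If $k$ and $l$ are positive, their harmonic mean is $12n$. Then $288n^2\leq k^2+l^2<648n$, contrary to $n\geq3$. So $D=kl/6n$ is negative, and $12n|D|=2|kl|<648n$. As $D\equiv24\pmod{27}$, it follows that $D\in\{-3,-30\}$. Since $2d+e<0<2/d+1/e$, the integers $d$ and $e$ have opposite signs.

If $d>0$, then $|e|>2d$, so $3/8n>3/2d$ and $d>4n$. Hence $6d^2<648n<162d$. This gives $d=8$ and $n<2$, a contradiction. So $e>0$, and then $|d|>2e$ and $|D|>3e\geq24$. This forces $D=-30$, $e=8$, $d=-19$ and $n=19$. But now $(k-l)^2=D^2-24nD=5\cdot54^2$, which is not a square.
\end{proof}

\section{Case 2}

\begin{hyp}\label{hyp2}
Hypothesis~A holds and $C_G(c)=\gen c\times K$ with $K\cong\alt(6)$.
\end{hyp}

\begin{thm}\label{thm2}
Under Hypothesis~\ref{hyp2}, $G\cong\alt(9)$.
\end{thm}

For $x\in\{a,b,c\}$ set $M_x:=N_G(\gen x)$ and $A_x:=N_{\alt(9)}(\gen x)$. Thus $A_x$ consists of the even permutations that preserve the support of $x$.

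\begin{lemma}\label{identify}
There is an isomorphism $A_c\to M_c$ that is the identity on $B:=N_H(\gen c)$.
\end{lemma}
\begin{proof}
The group $M_c/\gen c$ contains $\alt(6)$ with index two, and its Sylow $3$-normalizer is $B/\gen c\cong3^2:\dih(8)$. This excludes $2\times\alt(6)$, $\mathrm{PGL}_2(9)$ and $\mathrm{M}_{10}$, so $M_c/\gen c\cong\sym(6)$. The full automorphism group of $3^2:\dih(8)$ has order $144$ and is induced by the Sylow $3$-normalizer in $\operatorname{Aut}(\sym(6))$. Hence the identity map of $B/\gen c$ extends to an isomorphism $A_c/\gen c\to M_c/\gen c$.

Next, $M_c=KB$ and $K\cap B=O^3(C_H(c))$, so $M_c/K$ is naturally isomorphic to $B/O^3(C_H(c))$. Finally, $M_c$ is the group of pairs in $M_c/\gen c\times M_c/K$ whose two entries have the same image in $M_c/C_G(c)$. The same description applies to $A_c$, and the lemma follows.
\end{proof}

Conjugating by $w$ and $w^2$ gives corresponding isomorphisms for $a$ and $b$. Any two of the groups $A_x$ intersect inside $H$, so we may identify each $M_x$ with $A_x$ without ambiguity. Products of elements of a single $M_x$, and conjugates by $w$, may then be calculated as permutations. Set
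\[s_c:=(12)(36)(45)(78),\qquad r:=(143)(256),\qquad2\mathcal{A}:=t^G,\qquad2\mathcal{B}:=s_c^G.\]
Then $r$ commutes with $s_c$. In $M_c$ it is conjugate to $ab$, while $rc$ and $rc^{-1}$ are conjugate to $abc$.

\begin{lemma}\label{involutions}
\begin{enumerate}
\item[(i)] Involutions of $M_c$ of cycle type $2^2$ lie in $2\mathcal{A}$, and those of type $2^4$ lie in $2\mathcal{B}$.
\item[(ii)] $\gen c$ and $\gen r$ are Sylow $3$-subgroups of $C_G(t)$ and $C_G(s_c)$ respectively. In particular $2\mathcal{A}\neq2\mathcal{B}$.
\item[(iii)] $w$ centralizes no element of $2\mathcal{B}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The involution classes of $M_c$ are represented by $t$, $(12)(78)$ and $s_c$, and $(12)(78)^w=t$. This gives (i). We have $C_G(c)\cap C_G(t)\cong3\times\dih(8)$ and, by Lemma~\ref{Cab}, $C_G(r)\cap C_G(s_c)=\gen{r,s_c}$. This gives (ii). If (iii) fails, then $w$ is conjugate to $ab$, so $C_G(w)$ has a normal Sylow $3$-subgroup $J^g$. This subgroup contains $abc$, so $J^g\leq C_G(abc)=S$. Then $w\in J^g=J$, which is false.
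\end{proof}

Set $F:=\gen{(12)(45),(12)(36)}\leq K$ and $E:=F\times\gen{s_c}$. Note that $E\cap2\mathcal{B}=\{s_c\}$.

\begin{lemma}\label{CF}
$C_G(F)=F\times\gen{c,s_c}\cong F\times\sym(3)$. In particular $C_G(E)=E$.
\end{lemma}
\begin{proof}
We have $C_G(F)\cap C_G(c)=F\times\gen c$, so Theorem~\ref{FT} applies to $X:=C_G(F)/F$. The group $\gen{c,r}$ normalizes $F$ and hence $O:=O_{3'}(C_G(F))$. So $O$ is generated by $C_O(c)=F$, $C_O(rc^{\pm1})=1$ and $C_O(r)$. The last of these has order at most two and is normalized by $c$, so it lies in $C_O(c)$. Thus $O=F$.

If the lemma fails, then $X\cong\alt(5)$ or $\PSL_2(7)$. In either case $r$ induces an inner automorphism of $X$ commuting with $c$, so some $rc^i$ centralizes $X$. By coprime action, $rc^i$ centralizes an element of $G$ of order five or seven. This contradicts Lemma~\ref{Cabc} or Lemma~\ref{Cab}.
\end{proof}

Now set
\[s_a:=s_c^w=(12)(45)(69)(78)\in M_a,\qquad s_b:=s_a^w=(12)(39)(45)(78)\in M_b.\]
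These two involutions and $s_c$ all centralize $V:=\gen{(12)(45),(45)(78)}$, a fours subgroup of $H$ normalized by $w$.

\begin{lemma}\label{braid}
$s_b^{s_a}=s_c$.
\end{lemma}
\begin{proof}
We have $E=V\times\gen{s_c}$. An element of $C_G(V)$ that normalizes $E$ must fix $s_c$, so it lies in $C_G(E)=E$. Hence $E$ is a Sylow $2$-subgroup of $C_G(V)$. If $C_G(V)$ were a $3'$-group, then $w$ would normalize one of its Sylow $2$-subgroups and would centralize the unique element of $2\mathcal{B}$ in that subgroup. This is impossible by Lemma~\ref{involutions}(iii).

So $V$ centralizes an element of order three, which is conjugate to $c$ by Lemma~\ref{involutions}(ii). Thus $V$ is conjugate to a fours subgroup of $K$, and so to $F$ or to $F_1:=\gen{(12)(45),(14)(25)}$. The abelian group $F_1\times\gen{(36)(78)}$ contains three elements of $2\mathcal{B}$, whereas $E$ contains only one. So $V$ is conjugate to $F$.

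By Lemma~\ref{CF}, $C_G(V)$ now contains exactly three elements of $2\mathcal{B}$, and they generate a group $\sym(3)$. As $w$ fixes none of them, they are $s_c$, $s_a$ and $s_b$.
\end{proof}

\begin{lemma}\label{subgroup}
$G$ has a subgroup $G_0\cong\alt(9)$ that contains $M_a$, $M_c$ and $H$ in the natural way.
\end{lemma}
\begin{proof}
Moore's generators for the ordering $1,2,3,6,5,4,9,8,7$ of the points are
\begin{gather*}
x_1=(12)(23),\quad x_2=(12)(36),\quad x_3=(12)(56),\quad x_4=(12)(45),\\
x_5=(12)(49),\quad x_6=(12)(89),\quad x_7=(12)(78).
\end{gather*}
Regard them as elements of $G$. Those other than $x_2$ generate $M_a$, and those other than $x_5$ generate $M_c$. So every relation of Theorem~\ref{Moore} holds in $G$, except possibly $(x_2x_5)^2=1$.

In $M_b$, the element $y:=(12)(39)=s_b\cdot(45)(78)$ commutes with $x_3$. By Lemma~\ref{braid}, $y^{s_a}=s_c\cdot(45)(78)=x_2$. In $M_a$ we calculate $x_3^{s_a}=x_5$. So $x_2$ and $x_5$ commute, and $G_0:=\gen{x_1,\dots,x_7}\cong\alt(9)$. Finally, $H$ is generated by $H\cap M_a$ and $H\cap M_c$.
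\end{proof}

\begin{lemma}\label{Cs}
$C_G(s_c)\leq G_0$.
\end{lemma}
\begin{proof}
Set $L:=C_G(s_c)$ and $L_0:=L\cap G_0$. Then $L_0$ has order $192$ and normalizes $E$. Since $N_G(E)/E$ embeds in the stabilizer of $s_c$ in $\mathrm{GL}_3(2)$, we have $N_G(E)=L_0$. Set $Q:=O_2(L_0)$, so that $L_0/Q\cong\sym(3)$. Every element of $Q\setminus E$ moves eight points. Hence $E=\gen{Q\cap2\mathcal{A}}$ and $N_G(Q)=L_0$.

The image of $\gen r$ in $L/\gen{s_c}$ is self-centralizing, and $32$ divides $|L/\gen{s_c}|$. By Theorem~\ref{FT}, $O:=O_{3'}(L)$ is nilpotent and $L/O$ embeds in $\alt(5)$. The image of $L_0$ in $L/O$ is soluble and contains an element inverting $r$, so it is $\sym(3)$. Therefore $N_O(Q)=O\cap L_0=Q$. As $O$ is nilpotent, $O=Q$, and so $L\leq N_G(Q)=L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The three classes of elements of order three in $G_0$ are not fused in $G$, and $G_0$ contains the centralizer in $G$ of each such element. Hence $G_0\cap G_0^y$ is a $3'$-group whenever $y\notin G_0$.

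A $3'$-subgroup of $\alt(9)$ has order dividing $2^6\cdot5\cdot7$. If this order were divisible by $35$, the subgroup would have $1$, $8$ or $64$ Sylow $7$-subgroups, and so would contain an element of order $35$. There is no such element in $\alt(9)$. So $|G_0\cap G_0^y|\leq448$.

Set $n:=|G:G_0|$. By Lemma~\ref{Cs}, $|2\mathcal{B}|=945n$, and exactly $945$ of these involutions lie in $G_0$. If involutions $y$ and $y'$ lie in the same coset $G_0y\neq G_0$, then $y'y\in G_0$ is inverted by $y$ and so lies in $G_0\cap G_0^y$. Each such coset therefore contains at most $448$ involutions. Thus $945(n-1)\leq448(n-1)$, and $G=G_0$.
\end{proof}

Theorem~A follows from Lemma~\ref{Cc} and Theorems~\ref{thm1} and~\ref{thm2}.

\end{document}
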